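\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Numerical Ranges of $n$-by-$n$ Nilpotent Matrices:\\
The Asymptotic Number of Flat Portions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the largest number of flat portions on the boundary of the numerical range of an $n$-by-$n$ matrix. We prove that $f(n)/n^2$ converges to its supremum $\gamma$, that unitarily irreducible nilpotent matrices give the same limit, and that $\gamma\geq 1/3$. Petrovsky's inequality gives $\gamma\leq 3/8$; the exact value is left open. We also obtain $n^2/3-o(n^2)$ flat portions with any prescribed spectrum.
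\end{abstract}

\section{Introduction}

Write a complex $n$-by-$n$ matrix as $A=H+iK$, with $H$ and $K$ hermitian. Its \emph{numerical range} is the compact convex set
\[ F(A)=\{x^*Ax\colon x\in\C^n,\ x^*x=1\}. \]
Kippenhahn \cite{Ki} showed how to recover this set from the real form
\[ p_A(u,v,w)=\det(uH+vK+wI). \]
A \emph{flat portion} is a maximal line segment of positive length in $\partial F(A)$. Let $f(n)$ be the largest number of flat portions for an $n$-by-$n$ matrix, and $f_0(n)$ the largest number for a unitarily irreducible nilpotent one. In size four the following is known from \cite{BS} and \cite{MPST}.

\begin{theorem}{\em [Brown--Spitkovsky]}
For $n=4$ the number of flat portions does not exceed four, and four can occur only for unitarily reducible matrices.
\end{theorem}

\begin{theorem}\label{th:MPST}{\em [Militzer--Patton--Spitkovsky--Tsai]}
For a nilpotent matrix of size four, the number of flat portions does not exceed two.
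\end{theorem}

Theorem~\ref{th:MPST} confirmed one case of a conjecture of Gau and Wu \cite{GW}. As recorded in \cite{CGHPS}, the conjecture allows a nilpotent matrix at most $n-2$ flat portions for $2\leq n\leq5$, and at most $2(n-4)$ for $n\geq6$. For arbitrary matrices, counting the singular points of the reduced curve $p_A=0$ gives $f(n)\leq n(n-1)/2$.

We show that the saving which nilpotency brings in size four disappears asymptotically. There is a constant $\gamma$ such that
\begin{equation}\label{main}
\lim_{n\to\infty}\frac{f_0(n)}{n^2}=\lim_{n\to\infty}\frac{f(n)}{n^2}
=\sup_n\frac{f(n)}{n^2}=\gamma,\qquad \frac13\leq\gamma\leq\frac38 .
\end{equation}
In particular, the conjectured linear bound fails for large $n$. The substance of \eqref{main} lies in the equalities and in the lower bound. The upper bound is a direct consequence of Petrovsky's inequality \cite{Pe}. We have not been able to determine $\gamma$.

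The closest problem in real algebraic geometry is to count the ovals of submaximal depth of a smooth plane curve of degree $n$. For that problem, Degtyarev, Itenberg and Kharlamov \cite{DIK} give lower and upper bounds with leading coefficients $1/4$ and $3/8$. Orevkov \cite{Or} reached $9/32$ for algebraic curves, and $1/3$ for pseudoholomorphic ones. Flat portions require algebraic curves that are moreover hyperbolic and singular.

Section~\ref{s:transfer} shows that the flat portions of an arbitrary matrix can be reproduced, with asymptotically the same density, by large nilpotent matrices. A special family of polynomials is studied in Section~\ref{s:block}. In Section~\ref{s:glue} its members are glued into polynomials whose density approaches $1/3$. These results are combined in Section~\ref{s:proof}, where \eqref{main} is proved as Theorem~\ref{th:main}. Section~\ref{s:spec} extends the lower bound to matrices with a prescribed spectrum.

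\section{From arbitrary matrices to nilpotent ones}\label{s:transfer}

For a real form $\Phi(u,v,w)$ with $\Phi(0,0,1)=1$, put
\[ \chi_\Phi(\theta,\lambda)=\Phi(-\cos\theta,-\sin\theta,\lambda). \]
We call $\Phi$ \emph{hyperbolic} if $\chi_\Phi(\theta,\cdot)$ has only real roots for every real $\theta$, and then denote the largest root by $h_\Phi(\theta)$. A \emph{corner} of a function is a point at which its one-sided derivatives exist, are finite, and differ.

For $\Phi=p_A$, the number $h_\Phi(\theta)$ is the largest eigenvalue of $\re(e^{-i\theta}A)$, so $h_\Phi$ is the support function of $F(A)$. It has finite one-sided derivatives everywhere, and their difference is the length of the corresponding face. Thus, when $F(A)$ has interior points, its flat portions correspond bijectively to the corners of $h_\Phi$ modulo $2\pi$.

Every hyperbolic form is $p_A$ for some $A$, by the Helton--Vinnikov theorem \cite{HV}. We need the following supplement, which we extract from the proof by spectral factorization in \cite{GKVW}.

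\begin{lemma}\label{l:rep}
A hyperbolic form $\Phi$ of degree $n$ without repeated factors equals $p_A$ for some nonderogatory $n$-by-$n$ matrix $A$.
\end{lemma}

\begin{proof}
Let $C(x)$ be the matrix of multiplication by $\lambda$ modulo $\Phi(-1,-x,\lambda)$ in the basis $1,\lambda,\ldots,\lambda^{n-1}$, and let $T(x)=[\tr C(x)^{j+l}]_{j,l=0}^{n-1}$. Then $TC$ is symmetric. For real $x$, the matrix $T(x)$ is the Gram matrix of a real Vandermonde matrix, so it is positive semidefinite. Its determinant is the discriminant, which is not identically zero.

By the matrix Fej\'er--Riesz theorem on the line \cite[Chapter~6]{RR}, a matrix polynomial with these two properties can be written as $T(x)=Q(x)^*Q(x)$, $x\in\R$, where $Q$ is a square matrix polynomial invertible in the open upper half-plane.

The rational function $Z=QCQ^{-1}$ has no poles in that half-plane. At all but finitely many real points it equals $(Q^*)^{-1}(TC)Q^{-1}$ and is hermitian. By reflection it has no poles in the lower half-plane either. At the real points just mentioned, $\|Z(x)\|$ is the largest modulus of a root of $\Phi(-1,-x,\cdot)$, which is $O(1+|x|)$. Hence there are no real poles, and $Z(x)=H+xK$ with $H,K$ hermitian. For $A=Z(i)$ we get $p_A=\Phi$, and $A$ is similar to the companion matrix $C(i)$.
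\end{proof}

Throughout, $s=u^2+v^2$. Note that $p_A(1,i,w)=\det(A+wI)$.

\begin{corollary}\label{c:rep}
Let $\Phi$ be hyperbolic of degree at most $n$. Suppose that $\Phi(1,i,w)$ is a power of $w$ and that $h_\Phi>0$ everywhere. Then $h_\Phi$ is the support function of $F(A)$ for an $n$-by-$n$ nilpotent matrix $A$ with one Jordan block. In particular, $A$ is unitarily irreducible.
\end{corollary}

\begin{proof}
Keep one copy of each irreducible factor of $\Phi$ other than $w$. Raise the degree to $n$ using new factors $w^2-cs$ with distinct small $c>0$, and the factor $w$ if parity requires it. The largest root is unchanged, and the value at $(1,i,w)$ is $w^n$. Now apply Lemma~\ref{l:rep}.
\end{proof}

It is convenient to require real roots only over an interval. Call a real polynomial $q(x,y)$ a \emph{$(P,k)$-polynomial} if it has total degree $P$, the coefficient of $y^P$ is $1$, and there is a compact interval $\I$ such that
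\begin{itemize}
\item for $x\in\I$, the roots $y_1(x)\geq\cdots\geq y_P(x)$ of $q(x,\cdot)$ are all real;
\item the function $y_1$ has at least $k$ corners in the interior of $\I$.
\end{itemize}

\begin{prop}\label{p:down}
Let $A$ be an $n$-by-$n$ matrix with $k$ flat portions. If $F(A)$ is not a point, a segment or a polygon, then an $(n,k)$-polynomial exists.
\end{prop}

\begin{proof}
Each flat portion bounds an open half-plane containing the interior of $F(A)$. The intersection of these half-planes contains a point outside $F(A)$, since otherwise $F(A)$ would be a polygon. After a translation and a rotation, this point is $0$ and $H$ is positive definite.

Put $q(x,y)=\det(yH+xK+I)/\det H$. Its roots are real for all real $x$. The largest is the least $y$ making $yH+xK+I$ positive semidefinite, that is,
\[ y_1(x)=\max_{\xi+i\eta\in F(A)}\frac{-1-x\eta}{\xi}. \]
Each flat portion lies on a line $u\xi+v\eta+1=0$, with $u\xi+v\eta+1\geq0$ on $F(A)$. Then $y_1(v)=u$, and the maximum is attained at every point of the flat portion. These points give different slopes $-\eta/\xi$, because the line misses $0$. So the convex function $y_1$ has a corner at $v$. Since $v$ determines $u$, different flat portions give different corners.
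\end{proof}

For the passage back to matrices we use the rational functions
\begin{equation}\label{S}
S_\nu(\xi)=\frac{\im(\xi+i)^{2\nu}}{(\xi^2+1)^\nu},\qquad
S_\nu(\cot\phi)=\sin2\nu\phi,\qquad \nu\geq1 .
\end{equation}
As $\xi$ increases through $\R$, the value $S_\nu(\xi)$ starts from $0$, passes through the $2\nu$ extreme values $-1,1,\ldots,-1,1$, and returns to $0$. Each nonzero value in $(-1,1)$ is taken $2\nu$ times, with nonzero derivative.

\begin{prop}\label{p:up}
If a $(P,k)$-polynomial exists, then $f_0(n)\geq k(n/P-6)^2$ for all $n\geq6P$.
\end{prop}

\begin{proof}
Let $M=4\nu$ be the largest multiple of $4$ with $P(M+2)\leq n$. Then $M>n/P-6$, so it suffices to produce $kM^2$ flat portions. After shrinking $\I$ and an affine change of $x$, we may assume that $\I=[-1,1]$ and that $y_1$ has nonzero corners $x_1,\ldots,x_k\in(-1,1)$.

Put $r=M/2+1$ and $W(\lambda)=\prod_{j=1}^r(\lambda^2-j^2)$. We choose four positive constants in turn.
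\begin{itemize}
\item Take $\delta$ so that $|W|>2\delta$ at $\pm\frac12,\pm\frac32,\ldots,\pm(r+\frac12)$.
\item Take $\sigma<\frac12$ so that $|W|<\delta/2$ on $[r-\sigma,r+\sigma]$.
\item Let $X(\lambda)=S_\nu((\lambda^2-r^2)/\eta)$, with $\eta$ so small that each equation $X(\lambda)=x_l$ has $2\nu$ solutions in $(r-\sigma,r+\sigma)$. Denote the set of these $2\nu k$ solutions by $E$. Write $X=U/V$, where $U,V$ are even polynomials of degree at most $M$ and $V>0$ on $\R$.
\item Take $\eps$ so that $|\eps V(\lambda)y_j(X(\lambda))|<\delta/2$ for all $j$ and all $|\lambda|\leq r+\frac12$.
\end{itemize}

Let $\widehat U,\widehat V,\widehat W$ be the forms of degree $2r$ obtained from $U,V,W$ by replacing $\lambda^{2j}$ with $w^{2j}s^{r-j}$. Both $\widehat U$ and $\widehat V$ are divisible by $s$. Hence
\[ \Phi=(\eps\widehat V)^P\,
q\left(\frac{\widehat U}{\widehat V},\
\frac{\widehat W-\delta s\re(u+iv)^M}{\eps\widehat V}\right) \]
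is a real form of degree $2rP\leq n$, congruent to $w^{2rP}$ modulo $s$. For real $\theta,\lambda$,
\begin{equation}\label{prod}
\chi_\Phi(\theta,\lambda)=\prod_{j=1}^P
\Bigl(W(\lambda)-\delta\cos M\theta-\eps V(\lambda)y_j(X(\lambda))\Bigr).
\end{equation}

Each factor changes sign in each of the $2r$ unit intervals centered at $\pm1,\ldots,\pm r$. If the $y_j$ are distinct throughout $\I$, no two factors vanish together, and we have found $2rP$ real roots. In general, replace $q$ by $(1+\tau\partial_y)^{P-1}q$, as in \cite{Nu}. For $\tau\neq0$ its roots over $\I$ are real and simple, and they converge uniformly to the $y_j$ as $\tau\to0$. In the limit we find that $\Phi$ is hyperbolic, with all roots of $\chi_\Phi$ satisfying $\frac12\leq|\lambda|\leq r+\frac12$, and that $h=h_\Phi>0$. By Corollary~\ref{c:rep}, it remains to find $kM^2$ points at which $h$ is not differentiable.

The factor with $j=1$ is the smallest in \eqref{prod}, and it is positive for large $\lambda$. So $h(\theta)$ is its largest zero, and
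\begin{equation}\label{Xi}
\Xi(h(\theta))=\delta\cos M\theta,\qquad\text{where }\
\Xi(\lambda)=W(\lambda)-\eps V(\lambda)y_1(X(\lambda)).
\end{equation}
We have $\Xi(r+\sigma)<\delta$, and $\Xi>-\delta$ on $[r-\sigma,r+\frac12]$. Therefore $h>r+\sigma$ where $\cos M\theta=1$, and $h<r-\sigma$ where $\cos M\theta=-1$. So $h$ takes every value in $E$ on each of the $2M$ open arcs between consecutive multiples of $\pi/M$. This gives at least $2M\cdot2\nu k=kM^2$ angles.

Suppose that $h$ is differentiable at one of them. Differentiating \eqref{Xi} from both sides gives
\[ \Xi'_+(h)\,h'=\Xi'_-(h)\,h'=-\delta M\sin M\theta\neq0 . \]
This is impossible, since $\Xi$ has a corner at each point of $E$.
\end{proof}

The $(2,1)$-polynomial $y^2-x^2$ has density $k/P^2=1/4$. The next two sections raise the density to $1/3-o(1)$.

\section{A special family of polynomials}\label{s:block}

Our building block is the union of a parabola with the graph of a rational interpolant of the square root, of the kind used by Newman \cite{Ne}. It is modeled on the reducible polynomials with two very close roots found by Bugeaud and Dujella \cite{BD}. Their single contact of high order is replaced here by distinct real crossings.

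By a \emph{node} of a smooth real function $\Psi(x,y)$ we mean a point where $\Psi=\Psi_x=\Psi_y=0$, $\Psi_{yy}\neq0$, and the Hessian determinant is negative.

Fix $d\geq2$ and define polynomials $a,b$, of degrees $d$ and $d-1$, by
\begin{equation}\label{ab}
a(t^2)\pm t\,b(t^2)=\prod_{j=1}^{2d}(t\pm j).
\end{equation}
By the Hermite--Biehler theorem \cite[Chapter~XV]{Ga}, the zeros of $a$ and $b$ are negative, simple and interlacing. So $\varphi=a/b$ has positive derivative and maps each of the $d$ intervals cut out by its poles onto $\R$. For real $t$, the monic polynomial $a-tb$ therefore has $d$ simple real roots. All except possibly the largest one, $g(t)$, are negative, and $g'>0$.

Put $y_-=1/4$, $y_+=(2d+1)^2$, and
\[ \alpha_1=\tfrac12,\qquad \alpha_2=\varphi(y_-),\qquad
\beta_1=2d+1,\qquad \beta_2=\varphi(y_+). \]
Since $\varphi(t^2)-t=\prod_j(t-j)/b(t^2)$, we have $\alpha_1<\alpha_2<\varphi(1)=1$ and $\beta_1<\beta_2$. Define
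\begin{equation}\label{G}
G(t,Y)=(1+Y)^{d+1}(y-t^2)\bigl(a(y)-t\,b(y)\bigr),
\qquad y=\frac{y_-+y_+Y}{1+Y}.
\end{equation}
This is a polynomial of degree $3$ in $t$ and $d+1$ in $Y$.

\begin{lemma}\label{l:block}
The following statements hold for $t>0$.
\begin{itemize}
\item[(i)] The roots of $G(t,\cdot)$ are real, and they are simple unless $t\in\{1,\ldots,2d\}$. For $t=j$ in this set, there is a node $(j,Y_j)$ with $Y_j>0$, and all other roots are simple and negative.
\item[(ii)] $G(t,0)=0$ exactly when $t\in\{\alpha_1,\alpha_2\}$. The degree of $G(t,\cdot)$ is $d$ when $t\in\{\beta_1,\beta_2\}$, and $d+1$ otherwise.
\item[(iii)] $G(t,Y)$ is negative for small $Y>0$ exactly when $t\in(\alpha_1,\alpha_2]$. It is negative for large $Y>0$ exactly when $t\in[\beta_1,\beta_2)$. If $t<\alpha_1$, it is positive for all $Y\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution in \eqref{G} maps $[0,\infty]$ increasingly onto $[y_-,y_+]$. For $Y\geq0$, the polynomial $G$ is a smooth positive multiple of $(y-t^2)(y-g(t))$. By \eqref{ab}, the function $t^2-g(t)$ vanishes exactly at $t=1,\ldots,2d$, and these zeros are simple. This gives (i). The increasing functions $t^2$ and $g(t)$ reach $y_-$ at $\alpha_1$ and $\alpha_2$, and reach $y_+$ at $\beta_1$ and $\beta_2$, respectively. This gives (ii) and (iii).
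\end{proof}

Thus, as $t$ grows, two roots enter the positive half-line at $0$, cross each other $2d$ times, and leave through $\infty$. We will hand this pair from one block to the next. The order of the exits and entries is controlled by the condition
\begin{equation}\label{stagger}
\beta_1<\rho\alpha_1<\beta_2<\rho\alpha_2,
\end{equation}
which holds for $\rho$ slightly less than $\beta_2/\alpha_1$.

\begin{lemma}\label{l:subst}
Let $L\geq2$ and $N_m=2Lm-1$ for $m=1,\ldots,L$. There are a compact interval $\I$ and real rational functions $t_m=T_m/Q_m$, with $\deg Q_m<\deg T_m=N_m$ and $Q_m>0$ on $\R$, such that the following hold on $\I$.
\begin{itemize}
\item[(a)] Every $t_m$ is positive, $t_1<\beta_1$, and $t_L>\alpha_2$.
\item[(b)] For $j=1,\ldots,2d$, the equation $t_m(x)=j$ has $N_m$ simple solutions in the interior of $\I$. At each of them, $t_l<\alpha_1$ for all $l<m$.
\item[(c)] If $m<L$, and $t_m(x)\in\{\alpha_1,\alpha_2\}$ or $t_{m+1}(x)\in\{\beta_1,\beta_2\}$, then $\rho=t_{m+1}(x)/t_m(x)$ satisfies \eqref{stagger}.
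\end{itemize}
\end{lemma}

\begin{proof}
Fix a number $\rho=\Lambda$ satisfying \eqref{stagger}. Let $c=d+\frac12$, and choose an interval $J=[c-e,c+e]\subset(\alpha_2,\beta_1)$ containing $1,\ldots,2d$ in its interior. Put $J_m=\Lambda^{-m}J$, and let $\I$ be the convex hull of $J_1\cup\cdots\cup J_L$. On $J_m$ we have $\Lambda^lx<\alpha_1$ for $l<m$ and $\Lambda^lx>\beta_2$ for $l>m$. In particular, the $J_m$ are disjoint. Define
\[ t_m(x)=\Lambda^mx+e\,S_{Lm-1}\bigl((\Lambda^mx-c)/\eta\bigr). \]
As $\eta\to0^+$, this tends to $\Lambda^mx$ uniformly outside any neighborhood of the midpoint of $J_m$. Also, $t_m(J_m)$ eventually lies in any given neighborhood of $J$.

For small $\eta$ we obtain (a) and the second assertion of (b). The hypothesis of (c) forces $x\notin J_m\cup J_{m+1}$, and there $t_{m+1}/t_m$ is close to $\Lambda$. This proves (c).

Finally, as $x$ crosses $J_m$, the function $t_m$ successively takes values arbitrarily close to
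\[ c-e,\quad c,\quad
\underbrace{c-e,\ c+e,\ \ldots,\ c-e,\ c+e}_{N_m-1\text{ terms}},
\quad c,\quad c+e . \]
So it takes each value $j$ at least $N_m$ times. As its degree is $N_m$, these solutions are simple and there are no others.
\end{proof}

\section{Polynomials with many corners}\label{s:glue}

We now place the blocks at widely separated scales of $y$. This is a case of Viro's patchworking \cite{Vi}, with nodes retained as in Shustin's version \cite{Sh}. We give a direct proof, because every root must be kept real.

\begin{lemma}\label{l:node}
Let $\Psi(x,y;\tau)$ be smooth, with $\tau$ a vector parameter, and let $(x_0,y_0)$ be a node of $\Psi(\cdot,\cdot;0)$. For small $\tau$, let $c(\tau)$ be the value of $\Psi(\cdot,\cdot;\tau)$ at its unique nearby critical point. Then $c$ is smooth and $dc(0)=\partial_\tau\Psi(x_0,y_0;0)$.

Moreover, there are arbitrarily small intervals $B_1,B_2$ around $x_0,y_0$ with the following property. If $\tau$ is small and $c(\tau)=0$, then the critical point is a node, and for every $x\in B_1$ the function $\Psi(x,\cdot;\tau)$ has exactly two zeros in $B_2$, counted with multiplicity. They coincide only at the node, where the larger one has a corner.
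\end{lemma}

\begin{proof}
The first assertion follows from the implicit function theorem and the chain rule. For the second, we may assume that $\Psi_{yy}>0$. Choose $B_1\times B_2$ so that, for small $\tau$, on this rectangle $\Psi_{yy}>0$ and the Hessian determinant $\mathcal H$ is negative, while on its two horizontal sides $\Psi>0$ and $\Psi_y$ has opposite signs.

The function $\mu(x)=\min_{y\in B_2}\Psi(x,y;\tau)$ is smooth, satisfies $\mu''=\mathcal H/\Psi_{yy}<0$, and has maximum $c(\tau)$. If $c(\tau)=0$, then $\mu<0$ except at one point, and convexity in $y$ gives the two zeros. At the node they form two smooth branches with different finite slopes.
\end{proof}

\begin{prop}\label{p:glue}
For every $L\geq2$ there is a $(P,k)$-polynomial $q$ with
\[ P=6L^2+6L-1,\qquad k=(12L-4)L(L^2+L-1). \]
Over $\I$, its only multiple roots are $k$ nodes, at each of which the two largest roots cross.
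\end{prop}

\begin{proof}
Put $D=6L$ and $d=D-2$, and take $\I$ and $t_m$ from Lemma~\ref{l:subst}. Let
\[ G_0(x,Y)=\prod_{j=1}^{D-1}(Y+j),\qquad
G_m(x,Y)=Q_m(x)^3\,G(t_m(x),Y)\quad(1\leq m\leq L). \]
Let $\mathcal V_m$ be the space of real polynomials of degree at most $mD$ in $x$ and at most $D-1$ in $Y$. Since $3N_m<mD$, we have $G_m\in\mathcal V_m$. For $\eps>0$ and corrections $\Delta_m\in\mathcal V_m$, with $\Delta_0=0$, set
\begin{equation}\label{q}
q(x,y)=\sum_{m=0}^L\eps^{\kappa_m}y^{(L-m)D}\,(G_m+\Delta_m)(x,y/\eps^{2m}),
\end{equation}
where $\kappa_0=0$ and $\kappa_m-\kappa_{m-1}=2mD-1$. This polynomial has total degree $(L+1)D-1=P$, and the coefficient of $y^P$ is $1$.

Substitute $y=\eps^{2l}Y$ and divide by $\eps^{\kappa_l}y^{(L-l)D}$. A term of $G_m+\Delta_m$ of degree $j$ in $Y$ then carries $\eps$ to the power
\[ \kappa_m-\kappa_l+2(l-m)(lD+j). \]
Since $0\leq j\leq D-1$, this exponent is at least $|m-l|$. Therefore
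\begin{equation}\label{scale}
\eps^{-\kappa_l}y^{-(L-l)D}q(x,y)=(G_l+\Delta_l)(x,Y)+\eps E_l,
\qquad y=\eps^{2l}Y,
\end{equation}
where $E_l$ is a polynomial in $x$, $Y$, $Y^{-1}$, $\eps$ and the coefficients of the corrections.

\smallskip
{\sl Step 1. Retaining the nodes.}
For $m\geq1$, the polynomial $G_m$ has $2dN_m$ nodes over $\I$, namely the points $(x,Y_j)$ with $t_m(x)=j$. Their total number is $2d\sum_mN_m=k$.

We claim that elements of $\mathcal V_m$ take arbitrary real values at the nodes of $G_m$. With $y$ and $Y$ related as in \eqref{G}, the space $\mathcal V_m$ contains
\[ (1+Y)^{d+1}\,\psi(x)\,Q_m(x)\bigl(a_1(y)+t_m(x)b_1(y)\bigr) \]
whenever $\deg\psi<N_m$ and $\deg a_1,\deg b_1<d$. At a node with $t_m(x)=j$, the last factor is $a_1(j^2)+jb_1(j^2)$. Now $a_1(t^2)+tb_1(t^2)$ is an arbitrary polynomial of degree less than $2d$, so it can be chosen to be nonzero at exactly one prescribed $j$. Likewise, $\psi$ can be chosen to be nonzero at exactly one of the $N_m$ solutions of $t_m(x)=j$. This proves the claim.

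Apply Lemma~\ref{l:node} to the right side of \eqref{scale} at each of the $k$ nodes. By the claim, the map taking $(\Delta_1,\ldots,\Delta_L,\eps)$ to the $k$ critical values has, at the origin, a surjective derivative with respect to the corrections. So the implicit function theorem gives corrections $\Delta_m(\eps)\to0$ for which all $k$ critical values vanish. We use these in \eqref{q}.

\smallskip
{\sl Step 2. All roots are real.}
By compactness, it suffices to fix $x_0\in\I$ and consider $x\in\I$ near $x_0$ and small $\eps$. Let $z_l$ be the order of vanishing of $G_l(x_0,\cdot)$ at $0$, and let $D-1-w_l$ be its degree. Then $z_l,w_l\in\{0,1\}$. Also $z_0=w_0=0$, and $w_1=z_L=0$ by Lemma~\ref{l:subst}(a).

Choose $R$ so that all nonzero roots of all $G_l(x_0,\cdot)$ satisfy $1/R<|Y|<R$. Consider the disjoint annuli
\[ \mathcal A_l=\{y\in\C\colon\eps^{2l}/R\leq|y|\leq\eps^{2l}R\},
\qquad l=0,\ldots,L. \]
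By \eqref{scale}, the rescaled roots of $q(x,\cdot)$ in $\mathcal A_l$ are close to the nonzero roots of $G_l(x_0,\cdot)$. A simple real root stays simple and real. The two roots near a node are real by Step~1 and Lemma~\ref{l:node}.

By the argument principle, $q(x,\cdot)$ has $(L-l)D+z_l$ roots inside the inner circle of $\mathcal A_l$, and $(L-l+1)D-1-w_l$ inside the outer circle. So every remaining root lies in a gap between consecutive annuli, and the gap between $\mathcal A_{l+1}$ and $\mathcal A_l$ contains exactly
\[ 1+z_l+w_{l+1} \]
roots. If this number is $1$, the root is real, by conjugation.

Otherwise $l\geq1$ and Lemma~\ref{l:subst}(c) applies. By \eqref{stagger} and Lemma~\ref{l:block}(iii), only four cases are possible at $x_0$:
\[
\begin{array}{c|c|c|c}
t_l & t_{l+1} & \text{sign of }G_l(x_0,1/R) & \text{sign of }G_{l+1}(x_0,R)\\ \hline
<\alpha_1 & =\beta_1 & + & -\\
=\alpha_1 & \in(\beta_1,\beta_2) & + & -\\
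\in(\alpha_1,\alpha_2) & =\beta_2 & - & +\\
=\alpha_2 & >\beta_2 & - & +
\end{array}
\]
In each case the gap contains exactly two roots. By \eqref{scale}, $q(x,\cdot)$ has opposite signs at the two ends of the positive real segment of the gap. Hence one of the roots is positive and simple, and the other is real and simple as well.

\smallskip
{\sl Step 3. The nodes lie on the largest root.}
Let $(x_0,Y_j)$ be a node of $G_m$. By Lemmas~\ref{l:block} and~\ref{l:subst}(b), each $G_l(x_0,\cdot)$ with $l<m$ has full degree and is positive on $[0,\infty)$. The polynomial $G_m(x_0,\cdot)$ has full degree and is positive on $(Y_j,\infty)$.

For $x$ near $x_0$ and small $\eps$, the annuli outside $\mathcal A_m$ therefore contain no positive roots. Each gap outside $\mathcal A_m$ contains one root, and that root is negative, because $q$ is positive at both ends of the positive segment. So the two roots near $\eps^{2m}Y_j$ are the largest ones. By Lemma~\ref{l:node}, each of the $k$ nodes gives a corner of $y_1$.
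\end{proof}

\section{Proof of the main result}\label{s:proof}

For the upper bound we recall Petrovsky's inequality \cite{Pe}, which plays the same role in \cite{DIK}. If a real ternary form of degree $2r$ has no real singular points, then the subset of $\R\mathbb P^2$ on which it is nonpositive has Euler characteristic at most $\frac32r(r-1)+1$.

\begin{lemma}\label{l:upper}
For $n\geq3$ and $r=\lceil n/2\rceil$, we have $f(n)\leq\frac32r(r-1)+1$.
\end{lemma}

\begin{proof}
Let $A$ have $k$ flat portions. We may assume that $F(A)$ has interior points. Keep one copy of each irreducible factor of $p_A$. Raise the degree to $2r$ by new, distinct factors $w+\xi u+\eta v$, with $\xi+i\eta$ interior to $F(A)$. The resulting hyperbolic form $\Phi$ has no repeated factors. So the roots $\lambda_1(\theta)\geq\cdots\geq\lambda_{2r}(\theta)$ of $\chi_\Phi$ are distinct for all but finitely many angles. The largest has $k$ corners, and $\lambda_1=\lambda_2$ at each of them.

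The set $\mathcal N=\{\Phi<0\}\subset\R\mathbb P^2$ is doubly covered by the disjoint union of the bands
\[ \{(\theta,\lambda)\colon\lambda_{2j}(\theta)<\lambda<\lambda_{2j-1}(\theta)\},
\qquad j=1,\ldots,r, \]
with $\theta$ taken modulo $2\pi$. Each band is an annulus or a finite disjoint union of open disks. The first contains at least $k$ disks. So does the last, by the symmetry $(\theta,\lambda)\mapsto(\theta+\pi,-\lambda)$. As $r\geq2$, the Euler characteristic of $\mathcal N$ is at least $k$.

The function $\Phi/(s+w^2)^r$ has finitely many critical values on $\R\mathbb P^2$. Hence, for small $\eps>0$, the form $\Phi+\eps(s+w^2)^r$ has no real singular points, and the set where it is nonpositive is a deformation retract of $\mathcal N$. Petrovsky's inequality completes the proof.
\end{proof}

\begin{theorem}\label{th:main}
There is a constant $\gamma\in[\frac13,\frac38]$ such that
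\begin{itemize}
\item[(i)] for every $n$, every $n$-by-$n$ matrix has at most $\gamma n^2$ flat portions;
\item[(ii)] as $n\to\infty$, there are $n$-by-$n$ nilpotent matrices with one Jordan block having $(\gamma-o(1))n^2$ flat portions.
\end{itemize}
Thus \eqref{main} holds. Moreover, $f_0(n)\geq n^2/3-O(n^{5/3})$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the supremum of $k/P^2$ over all $(P,k)$-polynomials. Proposition~\ref{p:up}, whose matrices have one Jordan block, gives
\[ \liminf_{n\to\infty}f_0(n)/n^2\geq\gamma. \]
Hence $\gamma\leq3/8$ by Lemma~\ref{l:upper}. The polynomials of Proposition~\ref{p:glue} have $k/P^2=1/3-O(1/L)$, so $\gamma\geq1/3$.

Statement (i) follows from Proposition~\ref{p:down}, unless $F(A)$ is a point, a segment or a polygon. A point has no flat portions. A segment has one and requires $n\geq2$. The vertices of a polygonal numerical range are eigenvalues \cite{Ki}, so in that case $n\geq3$ and there are at most $n$ sides. In all three cases the count is at most $n^2/3$. This proves (i), and (ii) follows from (i) and the displayed inequality.

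Finally, for large $n$ take $L=\lfloor n^{1/3}\rfloor$ in Propositions~\ref{p:glue} and~\ref{p:up}. Then $P=O(n^{2/3})$, and
\[ f_0(n)\geq n^2\,\frac{k}{P^2}\Bigl(1-\frac{6P}{n}\Bigr)^2
=\frac{n^2}{3}-O(n^{5/3}). \qedhere \]
\end{proof}

\section{Case of matrices with a prescribed spectrum}\label{s:spec}

The examples above can be deformed so as to move their eigenvalues while keeping their flat portions. We use a classical fact: the singular points of a reduced plane curve $C$ of degree $n$ impose independent conditions on forms of degree $n-2$. Indeed, let $\pi\colon\widetilde C\to C$ be the normalization and $\mathfrak c$ the conductor ideal. Adjunction gives $\mathfrak c(n-3)=\pi_*\omega_{\widetilde C}$, so $H^1(\mathfrak c(n-2))=H^1(\omega_{\widetilde C}(1))=0$.

\begin{theorem}
There is an absolute constant $c$ such that, for all $\mu_1,\ldots,\mu_n\in\C$, some $n$-by-$n$ matrix with these eigenvalues has at least $n^2/3-cn^{5/3}$ flat portions.
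\end{theorem}

\begin{proof}
We may assume that $n$ is large. Take $q$ from Proposition~\ref{p:glue}, with $L=\lfloor n^{1/3}\rfloor$, and construct $\Phi$ as in Proposition~\ref{p:up}.

We first check that every multiple root of $\chi_\Phi$ is a node. Relabel the roots of $q$ as smooth functions crossing transversally at the nodes of $q$. The polynomial $W-\delta\cos M\theta$ has simple roots. So, for small $\eps$, each factor of \eqref{prod} has nonzero $\lambda$-derivative at its zeros. Two factors vanish together only if $|\lambda|\in E$, and then $|\cos M\theta|<1$. At such a point exactly two factors vanish. They have equal nonzero $\theta$-derivatives and different $\lambda$-derivatives, so the point is a node.

In particular, $\Phi$ has no repeated factors. Raise its degree to $n$ as in Corollary~\ref{c:rep}, keeping the name $\Phi$. This adds only simple roots, lying in $(-\frac12,\frac12)$.

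Let $e_j$ be the elementary symmetric functions of $\mu_1,\ldots,\mu_n$. For real $\tau$ and a real form $\Delta$ of degree $n-2$, consider the real form
\[ \Psi=\Phi+s\Delta+\sum_{j=1}^n\Bigl(\frac{\tau}{2}\Bigr)^j
\bigl(e_j(u-iv)^j+\overline{e_j}(u+iv)^j\bigr)w^{n-j}. \]
It satisfies $\Psi(1,i,w)=\prod_j(w+\tau\mu_j)$.

The nodes of $\chi_\Phi$ come in pairs $(\theta,\lambda)$, $(\theta+\pi,-\lambda)$, each pair representing one real singular point of $\Phi=0$. The two corresponding critical values of $\chi_\Psi$ vanish together. By the fact recalled above, $s\Delta$ takes arbitrary real values at these singular points. As in Step~1 of Proposition~\ref{p:glue}, we can therefore choose $\Delta(\tau)\to0$ so that all these critical values vanish.

For small $\tau>0$, Lemma~\ref{l:node} and compactness show that $\Psi$ is hyperbolic without repeated factors, and that $h_\Psi$ is positive and has as many corners as $h_\Phi$. By Lemma~\ref{l:rep}, $\Psi=p_A$ for some $A$. The matrix $A/\tau$ has the required eigenvalues and number of flat portions.
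\end{proof}

\end{document}
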